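\documentclass[12pt,oneside,leqno]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\thesection}{\S\,\arabic{section}}
\newcommand{\pt}[1]{\par\bigskip\noindent\textbf{#1. }}
\newcommand{\st}[1]{\par\medskip\noindent\textbf{#1. }}
\newcommand{\df}{\rightleftharpoons}
\newcommand{\Wo}{\mathring W}
\newcommand{\supp}{\operatorname{supp}}

\title[The two branches of the spectrum]{The two branches of the spectrum of a high even order problem with an arbitrary singular weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the positive and the negative eigenvalues of the boundary problem
\begin{gather*}
(-1)^n y^{(2n)}-\lambda\rho y=0,\\
y^{(k)}(0)=y^{(k)}(1)=0,\qquad 0\le k<n,
\end{gather*}
where $n>1$ and $\rho\in W_2^{-n}[0,1]$ is an arbitrary real distribution. The counting function of each branch is determined, up to constants depending only on $n$, by an explicit local characteristic of the weight. The same characteristic gives criteria for the one-sided Hardy inequality and for strong oscillation. We also prove a sharp inequality that bounds either branch by the other. The two branches have the same convergence exponent as soon as one of the exponents exceeds $1/(2n)$, and Weyl's formula holds as soon as one branch satisfies $\sum|\lambda_k|^{-1/(2n)}<\infty$.
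\end{abstract}
\begin{flushleft}UDC 517.984\end{flushleft}
\maketitle

\section{Introduction}

\pt{1} Our purpose is to find how the positive and the negative eigenvalues of the boundary problem
\begin{gather}
(-1)^n y^{(2n)}-\lambda\rho y=0,\tag{1}\\
y^{(k)}(0)=y^{(k)}(1)=0,\qquad 0\le k<n,\tag{2}
\end{gather}
with $n>1$ depend on the weight $\rho=P^{(n)}$, where $P\in L_2[0,1]$ is an arbitrary real function. Vladimirov and Sheipak \cite{VS2} obtained the asymptotics of both branches for derivatives of self-similar functions of zero spectral order. Other self-similar weights were treated in \cite{SV}, \cite{Na}, \cite{VS1}. For finite measures there is the Weyl formula \cite{Kr}, \cite{BS2}, in which each branch is governed by the part of $\rho$ of the same sign. A general distribution has no such parts. The general eigenvalue estimates known to us \cite{AJPR}, \cite{EK}, \cite{LRW} concern $n=1$ and count the two branches together.

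Let $N_+(\lambda)$ and $N_-(\lambda)$ count the eigenvalues in $(0,\lambda)$ and in $(-\lambda,0)$. We prove three results.

First, we attach to each segment $I$ two numbers $\beta_\pm(I)$. They are suprema, over finitely many real parameters, of explicit integral expressions in $P$. The best constant in the one-sided inequality $\pm\langle\rho,y^2\rangle\le\mu\int|y^{(n)}|^2$ is comparable with $\sup_I\beta_\pm(I)$. Moreover,
\[
K_\pm(c\lambda)\le N_\pm(\lambda)\le nK_\pm(C\lambda),
\]
where $K_\pm(\lambda)$ is the largest number of non-overlapping segments with $\lambda\beta_\pm(I)>1$.

Second, the two branches are tied together by the sharp inequality
\[
N_+(\lambda)+N_-(\lambda)\le C\lambda^{\frac1{2n}}\Bigl(\|P\|^{\frac1{2n}}+\int_0^{C\lambda}\min\{N_+(t),N_-(t)\}\,t^{-1-\frac1{2n}}\,dt\Bigr).
\]
It leads to a complete list of the possible pairs of convergence exponents.

Third, if the last integral stays bounded, then the distribution $\rho$ has a value at almost every point, and the Weyl formula holds with this value as the density.

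The usual second order tools are not available here. For $n>1$ there is no scalar Riccati equation, and a test function cannot be truncated or replaced by its modulus. The negative part of the weight can force the relevant test functions to change sign at prescribed points. This is why interpolation nodes enter the definition of $\beta_\pm$.

Everywhere below $s\df1/(2n)$ and $m\df2n+1$. All functions are real, and $\|\cdot\|$ is the $L_2$ norm. The letters $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line. Any further dependence is shown by a subscript.

\pt{2} The paper is arranged as follows. The local characteristics of a weight are defined in \S\,2. In \S\,3 we introduce the quadratic forms of the problem and prove the auxiliary statements. The main results are stated and proved in \S\,4. Examples showing their sharpness, and a comparison with earlier work, make up \S\,5.

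\section{Singular weights and their local characteristics}

\pt{1} Let $\Omega\subseteq\mathbb R$ be an open interval, $P\in L_{2,\mathrm{loc}}(\Omega)$ and $\rho\df P^{(n)}$. Thus $\langle\rho,f\rangle=(-1)^n\int Pf^{(n)}dx$ for all $f\in W_2^n$ with compact support in $\Omega$. We speak of the \emph{regular case} when $\Omega=(0,1)$ and $P\in L_2[0,1]$. In that case we extend $P$ by zero, so that the local quantities below make sense on the whole line.

A \emph{segment} is a compact interval $I=[x_0,x_0+|I|]$ of positive length, and $tI$ is the concentric segment of length $t|I|$. Define on $[0,1]$
\[
P^I(x)\df|I|^nP(x_0+|I|x),\qquad \rho^I\df(P^I)^{(n)}.
\]
For $f\in\Wo_2^n[0,1]$ let $f_I(x)\df f((x-x_0)/|I|)$ on $I$, and $f_I\df0$ elsewhere. Then
\begin{equation}
\langle\rho,f_I\rangle=|I|^{1-2n}\langle\rho^I,f\rangle,\qquad
\|(f_I)^{(n)}\|^2=|I|^{1-2n}\|f^{(n)}\|^2.\tag{3}
\end{equation}
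We give $\Wo_2^n[0,1]$ the norm $\|f^{(n)}\|$. The norm of the functional $\rho^I$ then equals
\[
a(I)\df|I|^{n-1/2}\min_{\deg q<n}\|P-q\|_{L_2(I)},
\]
where $q$ runs over polynomials. Clearly
\begin{equation}
a(J)\le(|J|/|I|)^{n-1/2}a(I)\qquad\text{for }J\subseteq I.\tag{4}
\end{equation}

\pt{2} Let $B$ be the convolution of $m$ copies of the indicator of $[0,1]$, that is, the cardinal B-spline of degree $2n$. Put $\varphi(x)\df B(mx)$. The function $\varphi\in C^{2n-1}$ is positive on $(0,1)$. It is a multiple of $x^{2n}$ near $0$ and of $(1-x)^{2n}$ near $1$. Hence both $\sqrt\varphi$ and $\sqrt{x(1-x)\varphi}$ belong to $\Wo_2^n[0,1]$.

The \emph{grid segments of level} $j\in\mathbb Z$ are $I_{j,k}\df2^{-j}[k,k+m]$, $k\in\mathbb Z$. The \emph{children} of $I=I_{j,k}$ are the segments $J=I_{j+1,2k+i}\subset I$, $0\le i\le m$, and $I$ is a \emph{parent} of each of them. For such a pair put $c_{IJ}\df2^{1-m}\binom mi$; for other pairs put $c_{IJ}\df0$. The standard identities for B-splines read
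\begin{equation}
\sum_k\varphi_{I_{j,k}}=1,\qquad\varphi_I=\sum_Jc_{IJ}\varphi_J,\qquad
\sum_Jc_{IJ}=2,\qquad\sum_Ic_{IJ}=1.\tag{5}
\end{equation}

\pt{3} A \emph{system of nodes} $\xi$ consists of the point $\xi_0=0$ and distinct points $\xi_1,\dots,\xi_{n-1}\in(0,1]$. Put
\[
\omega_\xi(x)\df\prod_{i=1}^{n-1}(x-\xi_i).
\]
Let $\mathfrak B_\xi$ be the set of $g\in W_2^n[0,1]$ that vanish at all $n$ nodes and satisfy $\|g^{(n)}\|\le1$. Let $\Gamma_\xi(\cdot,t)$ be the function $x\mapsto(x-t)_+^{n-1}/(n-1)!$ minus its Lagrange interpolation polynomial at these nodes. The elements of $\mathfrak B_\xi$ are exactly the functions $g=\int_0^1\Gamma_\xi(\cdot,t)v(t)\,dt$ with $\|v\|\le1$, and then $v=g^{(n)}$.

For a polynomial $p$ define a function of $t\in[0,1]$ by
\[
R_{I,p,\xi}(t)\df(P^I\varphi p)(t)+\sum_{i=0}^{n-1}\binom ni\int_0^1P^I(x)\,(\varphi p)^{(n-i)}(x)\,\partial_x^i\Gamma_\xi(x,t)\,dx.
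\]
The Leibniz rule gives $\langle\rho^I,\varphi pg\rangle=(-1)^n\int_0^1R_{I,p,\xi}\,g^{(n)}dt$ for $g\in\mathfrak B_\xi$. Therefore
\begin{equation}
\|R_{I,p,\xi}\|=\sup_{g\in\mathfrak B_\xi}\langle\rho^I,\varphi pg\rangle.\tag{6}
\end{equation}
The principal characteristic of the weight is
\begin{equation}
\beta_\pm(I)\df\max\Bigl\{\sup_F\,\langle\pm\rho^I,\varphi F\rangle,\ \
\sup_{p,\xi}\bigl[\langle\pm\rho^I,\varphi\,(p^2+\omega_\xi^2)\rangle+\|R_{I,p,\xi}\|\bigr]\Bigr\}.\tag{7}
\end{equation}
Here $F$ runs over the polynomials of degree at most $2n-2$ with $0\le F\le1$ on $[0,1]$, and $p$ over the polynomials of degree less than $n$ with $|p|\le1$ on $[0,1]$. Taking $F=0$ shows that $\beta_\pm(I)\ge0$.

For $\lambda>0$ let $K_\pm(\lambda)$ be the supremum of the number of non-overlapping segments $I\subset\Omega$ with $\lambda\beta_\pm(I)>1$.

\pt{4} In the regular case we also use, for $\tau\ge0$, the maximal functions
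\[
M_\tau(x)\df\sup\{a(I)|I|^{-2n}:\ x\in I\subseteq[0,1],\ a(I)>\tau\},\qquad\sup\varnothing\df0.
\]
They increase to $M_0$ as $\tau\downarrow0$. Maximal functions of this type go back to Calder\'on \cite{Ca}. We need one known fact about them.

\st{4.1} {\itshape Let $M_0$ be finite almost everywhere. Then there is a measurable function $\rho_0$ with the following property. For almost every $x\in(0,1)$ the functionals $|I|^{-2n}\rho^I$ converge in norm to the constant $\rho_0(x)$ as $|I|\to0$, $I\ni x$.}

\begin{proof}
Let $M_0(x)<\infty$, and let $q_r$ be the best $L_2$ approximation of $P$ on $[x-r,x+r]$ by polynomials of degree less than $n$. The $i$-th Taylor coefficients at $x$ of $q_r$ and $q_{r/2}$ differ by $O(r^{n-i})$. Summing over dyadic $r$, we obtain one polynomial $q$ of degree less than $n$ with $\|P-q\|_{L_2[x-r,x+r]}=O(r^{n+1/2})$. The Calder\'on--Zygmund theorem (\cite{CZ}; see also \cite[\S\,3.8]{Zi}) says that at almost every point with this property there is a polynomial $\tilde q$ of degree at most $n$ with $\|P-\tilde q\|_{L_2[x-r,x+r]}=o(r^{n+1/2})$. Put $\rho_0(x)\df\tilde q^{(n)}$.
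\end{proof}

We call $\rho_0$ the \emph{pointwise value} of $\rho$.

\section{Quadratic forms of the problem and auxiliary statements}

\pt{1} For an interval $G$ let $\mathfrak D(G)$ be the space of functions in $W_2^n(\mathbb R)$ with compact support in the interior of $G$. Put
\[
\mu_\pm(G)\df\sup\{\pm\langle\rho,y^2\rangle:\ y\in\mathfrak D(G),\ \|y^{(n)}\|\le1\}\in[0,\infty].
\]
For $\lambda>0$ let $N_\pm(\lambda;G)$ be the negative index of inertia of the form $\|y^{(n)}\|^2\mp\lambda\langle\rho,y^2\rangle$ on $\mathfrak D(G)$. We write
\[
N_\pm(\lambda)\df N_\pm(\lambda;\Omega),\qquad N_0\df\min\{N_+,N_-\}.
\]
For a segment $I$ one may replace $\mathfrak D(I)$ by $\Wo_2^n(I)$ in these definitions. Since $\Wo_2^n[0,1]$ is an algebra, (3) gives
\begin{equation}
\mu_\pm(I)\le Ca(I).\tag{8}
\end{equation}

In the regular case the form $\langle\rho,y^2\rangle$ defines a self-adjoint operator in $\Wo_2^n[0,1]$. It is compact, as one sees by approximating $P$ by smooth functions. The reciprocals of its nonzero eigenvalues are the eigenvalues
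\[
\dots\le\lambda_{-2}\le\lambda_{-1}<0<\lambda_1\le\lambda_2\le\dots
\]
of problem (1), (2), and $N_\pm$ are their counting functions. Either branch may be finite or empty; missing eigenvalues are regarded as infinite. We record three facts.

\st{1.1} {\itshape If $k$ points cut $G$ into intervals $G_0,\dots,G_k$, then
\[
\sum_iN_\pm(\lambda;G_i)\le N_\pm(\lambda;G)\le\sum_iN_\pm(\lambda;G_i)+nk.
\]}

Indeed, the form splits on $\bigoplus\mathfrak D(G_i)$. This sum is dense in the subspace of $\mathfrak D(G)$ defined by the $nk$ conditions $y=\dots=y^{(n-1)}=0$ at the cutting points.

\st{1.2} {\itshape If $N_\pm(\lambda;G)\ge d$ for an integer $d$, then $G$ contains at least $d/n$ non-overlapping segments $I$ with $\mu_\pm(I)=1/\lambda$.}

\begin{proof}
There is a segment $G'\subseteq G$ with $N_\pm(\lambda;G')\ge d$. The function $P^I\in L_2[0,1]$ depends continuously on the endpoints of $I$, and hence so does $\mu_\pm(I)$. As long as the remaining part of $G'$ has $\mu_\pm>1/\lambda$, cut off from its left end a segment with $\mu_\pm=1/\lambda$. By (8) this is possible, and the lengths of these segments are bounded below. So the process stops after some number $k$ of steps. All $k+1$ pieces have zero index, and \S\,3.1.1 gives $d\le nk$.
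\end{proof}

\st{1.3} {\itshape In the regular case every interval $G\subseteq[0,1]$ satisfies
\[
N_\pm(\lambda;G)\le C\lambda^s\int_GM_{c/\lambda}^s\,dx,\qquad
N_\pm(\lambda;G)\le C\lambda^{1/n}|G|^{1-s}\|P\|_{L_2(G)}^{1/n}.
\]}

\begin{proof}
By (8) the segments from \S\,3.1.2 have $a(I)>c/\lambda$. For each of them
\[
a(I)^s\le\int_IM_{c/\lambda}^s\,dx,\qquad a(I)^{1/n}\le|I|^{1-s}\Bigl(\int_IP^2dx\Bigr)^s.
\]
Sum over these segments, using H\"older's inequality in the second case.
\end{proof}

\pt{2} The next three statements will let us write the square of any test function as a positive combination of the functions that occur in (6) and (7).

\st{2.1} {\itshape Let $g\in\mathfrak B_\xi$ and $h\df g/\omega_\xi$. Then $|h|\le1$, and
\[
\|\omega_\xi\,\Phi(h)\|_{W_2^n[0,1]}\le C\|\Phi\|_{C^n[-1,1]}
\]
for every $\Phi\in C^n[-1,1]$. The constant does not depend on the nodes.}

\begin{proof}
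By Rolle's theorem $g^{(n-1)}$ has a zero, so $|g^{(n-1)}|\le\|g^{(n)}\|\le1$. Suppose first that $g$ is smooth. If $f=(x-\xi_i)v$, then
\[
v^{(k)}(x)=\int_0^1t^kf^{(k+1)}(\xi_i+t(x-\xi_i))\,dt.
\]
Hence $\|v^{(k)}\|_\infty\le\|f^{(k+1)}\|_\infty$ and, by Minkowski's inequality, $\|v^{(k)}\|\le2\|f^{(k+1)}\|$.

For $U\subseteq\{1,\dots,n-1\}$ put $\omega_U\df\prod_{i\in U}(x-\xi_i)$. Dividing $g$ by one linear factor at a time, we get
\[
\|(\omega_Uh)^{(|U|)}\|_\infty\le\|g^{(n)}\|,\qquad\|(\omega_Uh)^{(|U|+1)}\|\le C.
\]
In particular $|h|\le\|g^{(n)}\|\le1$. For $i=0,1$ the difference $(\omega_Uh)^{(|U|+i)}-\omega_Uh^{(|U|+i)}$ is a linear combination, with fixed coefficients, of the functions $\omega_{U'}h^{(|U'|+i)}$ with $U'\subsetneq U$. Induction on $|U|$ therefore gives
\begin{equation}
\|\omega_Uh^{(|U|)}\|_\infty+\|\omega_Uh^{(|U|+1)}\|\le C.\tag{9}
\end{equation}

By the Leibniz and chain rules, $(\omega_\xi\Phi(h))^{(n)}$ is a fixed linear combination of terms
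\[
\Phi^{(r)}(h)\,\omega_U\,h^{(k_1)}\cdots h^{(k_r)},\qquad k_i\ge1,\quad k_1+\dots+k_r=|U|+1.
\]
Attach $k_1-1$ of the linear factors of $\omega_U$ to $h^{(k_1)}$, and $k_i$ of them to $h^{(k_i)}$ for each $i>1$. By (9) the first product is bounded in $L_2$ and the others in $L_\infty$. This proves the claim for smooth $g$.

In general, approximate $g$ in $W_2^n$ by smooth elements of $\mathfrak B_\xi$. The quotients converge uniformly, by the linear bound $|h|\le\|g^{(n)}\|$. The estimate passes to the limit by weak compactness.
\end{proof}

\st{2.2} {\itshape There is $\delta>0$, depending only on $n$, with the following property. Let $u\in W_2^n[0,1]$ and $\|u^{(n)}\|<\delta\|u\|$. Then $u$ has fewer than $n$ zeros, and for every segment $I\subset\Omega$
\[
\langle\rho^I,\varphi u^2\rangle\le C\beta_+(I)\|u\|^2.
\]}

\begin{proof}
Let $\delta\le1/(10n)$, and normalize $u$ by $\|u\|_\infty=1/2$. Then $\|u^{(n)}\|<\delta$. Also $\|u\|\ge c$, because $\|u\|_\infty\le C(\|u\|+\|u^{(n)}\|)$. By Rolle's theorem, $u$ differs by at most $\delta$ from its interpolation polynomial at any $n$ distinct points. In particular $u$ cannot have $n$ zeros.

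We choose nodes adapted to $u$. Fix $\eta\in(0,1)$ and put $w\df|u|+\eta$. Let $x_1,\dots,x_n\in[0,1]$ maximize
\[
\prod_{i<j}|x_i-x_j|\Big/\prod_iw(x_i),
\]
and let $L_i$ be the fundamental Lagrange polynomials of these points. Replacing $x_i$ by $x$ shows that $w(x_i)|L_i(x)|\le w(x)$ on $[0,1]$. Since $\|\sum u(x_i)L_i\|_\infty\ge1/4$, there is an index $i$ with $w(x_i)\|L_i\|_\infty\ge1/(4n)$. The polynomial $\omega\df\prod_{j\ne i}(x-x_j)$ is proportional to $L_i$ and has $\|\omega\|_\infty\le1$. Hence $|\omega|\le4nw$. If one of its roots is $0$, move that root slightly to the right. Since $w\ge\eta$, we obtain a system of nodes $\xi$ for which $\omega=\omega_\xi$ satisfies $|\omega|\le5nw$.

Write $u=p+\delta g$, where $p$ interpolates $u$ at these nodes and $g\in\mathfrak B_\xi$. By \S\,3.2.1 we have $|g|\le|\omega|$. Therefore $|p|\le1$ and $|\omega|\le5n(|p|+\eta)+|\omega|/2$, so that
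\begin{equation}
\omega^2\le200n^2(p^2+\eta^2)\quad\text{on }[0,1].\tag{10}
\end{equation}
Next apply \S\,3.2.1 with $\Phi(h)=h^2$. The function $\omega h^2=gh$ vanishes at the nodes. Hence $g^2=C_1\omega\tilde g$ with $\tilde g\in\mathfrak B_\xi$ and a constant $C_1$ depending only on $n$. We arrive at the identity
\begin{gather*}
u^2=2\delta\,(p^2+\omega^2+pg)+C_1\delta^2\,(\omega^2+\omega^2+\omega\tilde g)+F-\eta^2,\\
F\df(1-2\delta)p^2-(2\delta+2C_1\delta^2)\omega^2+\eta^2.
\end{gather*}
Take $\delta$ so small that $200n^2(2\delta+2C_1\delta^2)\le1/2$. Then (10) gives $0\le F\le2$ on $[0,1]$. By (6) and (7), with $\omega$ in the role of $p$ in the second bracket,
\[
\langle\rho^I,\varphi u^2\rangle\le(2\delta+C_1\delta^2+2)\,\beta_+(I)-\eta^2\langle\rho^I,\varphi\rangle.
\]
It remains to let $\eta\to0$.
\end{proof}

Fix this $\delta$. Given $y\in W_2^n(\mathbb R)$, put $E(I)\df|I|^{-2n}\int_Iy^2dx$. Call a grid segment $I$ \emph{flat} if $\int_I|y^{(n)}|^2dx<\delta^2E(I)$, and \emph{rough} otherwise. Flatness means that the restriction of $y$ to $I$, carried over to $[0,1]$, satisfies the hypothesis of \S\,3.2.2.

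\st{2.3} {\itshape The sum of $E(I)$ over the rough segments of all levels is at most $C\|y^{(n)}\|^2$.}

\begin{proof}
Take a finite family $\mathcal F$ of rough segments and put $W(x)\df\sum_{x\in I\in\mathcal F}|I|^{-2n}$. We must estimate $\int Wy^2dx$. Note that $W(x)\le C|I|^{-2n}$, where $I$ is a shortest member of $\mathcal F$ containing $x$.

Go through $\mathcal F$ in order of increasing length, and keep a segment if it is disjoint from those already kept. This gives disjoint segments $J_i$, and each $I\in\mathcal F$ meets some $J_i$ with $|J_i|\le|I|$. Let $d(x)$ be the distance from $x$ to the set of midpoints of the $J_i$. If $x\in I\in\mathcal F$, then $d(x)\le2|I|$. Hence $W\le Cd^{-2n}$.

A segment $I\in\mathcal F$ that meets $\frac12J_i$ has $|I|\ge|J_i|/4$. Otherwise it would lie inside $J_i$ and would meet no kept segment of length at most $|I|$. Hence $W\le C|J_i|^{-2n}$ on $\frac12J_i$.

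Let $\theta$ be a fixed smooth function supported in $[1/4,3/4]$ and equal to $1$ near $1/2$. Put $v\df y\sum_i\theta_{J_i}$. The inequalities for intermediate derivatives and the roughness of the $J_i$ give
\[
\|v^{(n)}\|^2+\int Wv^2dx\le C\sum_i\Bigl(E(J_i)+\int_{J_i}|y^{(n)}|^2dx\Bigr)\le C\|y^{(n)}\|^2.
\]
The function $y-v$ vanishes near every midpoint. Hardy's inequality, applied on each side of each midpoint, gives
\[
\int W(y-v)^2dx\le C\int d^{-2n}(y-v)^2dx\le C\|(y-v)^{(n)}\|^2\le C\|y^{(n)}\|^2.\qedhere
\]
\end{proof}

\pt{3} In this item we consider the regular case and estimate $M_\tau$ in terms of $N_0$. Only grid segments of levels $j\ge0$ are used. For such a segment put
\[
a_I\df a(3I),\qquad b_I\df\langle\rho^I,\varphi\rangle,\qquad\nu_I\df\min\{\mu_+(I),\mu_-(I)\}.
\]
We have $|b_I|+\nu_I\le Ca_I$ and $a_I\le C|I|^{n-1/2}\|P\|$. Also $a_I=0$ unless $3I$ meets $[0,1]$. Write $I_{j,k}\sim I_{j,l}$ if $|k-l|<2m$. Thus $J\sim I$ means that $J$ has the same level as $I$ and overlaps $3I$. The estimate is obtained in four steps.

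\st{3.1} {\itshape Every grid segment satisfies $a_I\le C\sum_{J\sim I}(\nu_J+|b_J|)$.}

\begin{proof}
Let $\|f\|_{W_2^n[0,1]}\le c$, with $c$ so small that $|f|\le1/2$. Then $\varphi(1+f)$ and $\varphi(1-f)$ are squares of functions of bounded norm in $\Wo_2^n[0,1]$. Hence
\[
\pm b_J+|\langle\rho^J,\varphi f\rangle|\le C\mu_\pm(J)
\]
for both signs. By homogeneity, $|\langle\rho^J,\varphi f\rangle|\le C(\nu_J+|b_J|)\|f\|_{W_2^n[0,1]}$ for all $f$. Now write a function $z\in\Wo_2^n(3I)$ as $\sum_{J\sim I}\varphi_Jz$ and apply (3) to each term.
\end{proof}

Fix $\tau>0$. Let $\kappa\in(0,1)$ be a small parameter, to be chosen depending only on $n$. Call $I$ \emph{mixed} if $\nu_I>\kappa(a_I+\tau)$. Put $e_I\df\nu_I$ for mixed segments and $e_I\df0$ for the others. Then
\begin{equation}
\nu_I\le e_I+\kappa(a_I+\tau),\qquad
a_I\le C\sum_{J\sim I}(e_J+|b_J|+\kappa a_J+\kappa\tau).\tag{11}
\end{equation}

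\st{3.2} {\itshape The quantity $\mathcal E\df\|P\|^s+\sum_Ie_I^s$ satisfies
\[
\mathcal E\le C_\kappa\Bigl(\|P\|^s+\int_0^{4/(\kappa\tau)}N_0(t)\,t^{-s-1}dt\Bigr).
\]}

\begin{proof}
Given $r>0$, consider the mixed segments with $r<\nu_I\le2r$. They satisfy $cr\le a_I\le2r/\kappa$. If two of them intersect and $|J|\le|I|/2$, then $3J\subseteq3I$, and (4) gives $|I|/|J|\le C_\kappa$. So no point lies in more than $C_\kappa$ of these segments. Colouring them greedily in the order of their left endpoints, we split them into at most $C_\kappa$ families of pairwise disjoint segments.

All of these segments meet $[0,1]$. In each family at most two contain $0$ or $1$. The others lie in $(0,1)$ and have both $\mu_+>r$ and $\mu_->r$. By \S\,3.1.1 there are at most $N_0(1/r)$ of them. So the segments under consideration contribute at most $C_\kappa r^s(1+N_0(1/r))$ to $\mathcal E$. Sum over $r=2^i$, noting that only $\kappa\tau/2<r\le C\|P\|$ can occur.
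\end{proof}

Let $\mathcal H$ be the set of grid segments with $a_I>\tau$. Let $\mathcal A$ be the set of those $J$ for which $J\sim I$ with some $I\in\mathcal H$. Both sets are finite. Each contains all parents of its members of positive level. For $\mathcal H$ this follows from (4). For $\mathcal A$ one adds that $J\sim I$ implies $J'\sim I'$ for any parents $J'$ of $J$ and $I'$ of $I$. Put
\[
\mathcal M(x)\df\sup\{a_I|I|^{-2n}:\ x\in I\in\mathcal H\},\qquad S\df\int_{\mathbb R}\mathcal M^sdx<\infty.
\]
Summing a geometric series at each point, we find
\begin{equation}
\tau^s\,\#\mathcal A\le C\tau^s\,\#\mathcal H=C\int\sum_{x\in I\in\mathcal H}\frac{\tau^s}{|I|}\,dx\le CS.\tag{12}
\end{equation}

By (3) and (5), $b_I=2^{2n-1}\sum_Jc_{IJ}b_J$. Put
\[
\bar b_I\df2^{2n-1}\sum_Jc_{IJ}|b_J|,\qquad\Delta_I\df\bar b_I-|b_I|,\qquad
d_I\df\bar b_I^{\,s}-\sum_Jc_{IJ}|b_J|^s.
\]
The number $\Delta_I\ge0$ measures the cancellation among the children of $I$. Since $2^{2ns}=2$, Jensen's inequality with the weights $c_{IJ}/2$ gives $d_I\ge0$. Equality holds only if $|b_J|$ is the same for all children $J$.

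\st{3.3} {\itshape For sufficiently small $\kappa$ the sum $V\df\sum_{I\in\mathcal A}\Delta_I^s$ satisfies $V\le C(\mathcal E+\kappa^sS)$.}

\begin{proof}
We have $\bar b_I^{\,s}\le|b_I|^s+\Delta_I^s$. Also $\sum_{I\in\mathcal A}c_{IJ}=1$ for every $J\in\mathcal A$ of positive level. So in the sum of the $d_I$ over $\mathcal A$ the terms $|b_I|^s$ of positive level cancel, and
\begin{equation}
\sum_{I\in\mathcal A}d_I\le C\|P\|^s+V.\tag{13}
\end{equation}
Testing with $\sqrt{\varphi_J}$ gives $(b_J)_\pm\le C\mu_\pm(I)$ for each child $J$ of $I$. Hence
\begin{equation}
\Delta_I=2^{2n}\min\Bigl\{\sum_Jc_{IJ}(b_J)_+,\ \sum_Jc_{IJ}(b_J)_-\Bigr\}\le C\nu_I.\tag{14}
\end{equation}

By homogeneity, compactness and the case of equality in Jensen's inequality, every $I$ obeys the following alternative: either $d_I\ge c\,\bar b_I^{\,s}$, or $|b_J|\ge c\,\bar b_I$ for all children $J$. We draw two conclusions. If $\Delta_I>0$, then the numbers $b_J$ take both signs, and so
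\begin{equation}
\bar b_I^{\,s}\le C(d_I+\Delta_I^s).\tag{15}
\end{equation}
Further, the segments $I=I_{j,l}$ and $I'=I_{j,l\pm1}$ have a common child, and so
\begin{equation}
\bar b_{I'}^{\,s}\le C_0(\bar b_I^{\,s}+d_{I'})\tag{16}
\end{equation}
with a constant $C_0\ge1$ depending only on $n$.

Fix $I_{j,k}\in\mathcal A$ with $\Delta_{I_{j,k}}>0$. Label the quantities attached to $I_{j,l}$ by the index $l$, and put $w_l\df(2C_0)^{-|l-k|}$. All sums below are finite. Apply (16) moving away from $k$ in both directions, multiply by the weights and sum. Together with (15) this gives
\[
\sum_lw_l\bar b_l^{\,s}\le3\bar b_k^{\,s}+2C_0\sum_lw_ld_l\le C\Bigl(\Delta_k^s+\sum_lw_ld_l\Bigr).
\]
Raise the second inequality in (11) to the power $s$ and sum with the same weights. For small $\kappa$ the term $C\kappa^s\sum w_la_l^s$ is absorbed by the left side, and we obtain
\[
a_k^s\le\sum_lw_la_l^s\le C\Bigl(\tau^s+\Delta_k^s+\sum_lw_l(e_l^s+d_l)\Bigr).
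\]
By (14) and (11), $\Delta_k^s\le Ce_k^s+C\kappa^s(a_k^s+\tau^s)$. Substitute the last estimate and absorb $C\kappa^s\Delta_k^s$:
\[
\Delta_k^s\le C\sum_lw_le_l^s+C\kappa^s\Bigl(\tau^s+\sum_lw_ld_l\Bigr).
\]
For $I\notin\mathcal A$ we have $d_I\le\bar b_I^{\,s}\le Ca_I^s\le C\tau^s$. So the last sum may be restricted to members of $\mathcal A$. Now sum over all $I_{j,k}\in\mathcal A$ with $\Delta_{I_{j,k}}>0$, and use (12) and (13). The result is
\[
V\le C\mathcal E+C\kappa^s(S+\|P\|^s+V).
\]
For small $\kappa$ this proves the claim.
\end{proof}

\st{3.4} {\itshape For every $\tau>0$
\[
\int_0^1M_\tau^s\,dx\le C\Bigl(\|P\|^s+\int_0^{C/\tau}N_0(t)\,t^{-s-1}dt\Bigr).
\]}

\begin{proof}
Any segment $G\subseteq[0,1]$ lies in a grid segment $I$ of nonnegative level with $|I|\le2m|G|$, and $a_I\ge a(G)$. Hence $M_\tau\le C\mathcal M$. By \S\,3.3.2 it suffices to prove $S\le C\mathcal E$. We may assume that $\mathcal H$ is not empty.

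Consider a random sequence of segments $I_0\supset I_1\supset\dots$. The segment $I_0$ is chosen uniformly among the members of $\mathcal A$ of level $0$; their number $Q$ is at most $C$. From $I$ the sequence passes to its child $J$ with probability $c_{IJ}/2$. It never returns to $\mathcal A$ after leaving it. By (5) and induction on the level, it visits a given $I\in\mathcal A$ with probability $|I|/(mQ)$.

If $I_j\in\mathcal A$, put
\[
X_j\df|b_{I_j}|\,|I_j|^{-2n},\qquad Y_j\df\Delta_{I_j}|I_j|^{-2n}.
\]
Otherwise put $X_j\df Y_j\df0$. These variables vanish from some fixed level $j_*$ on, and
\[
\mathbf E(X_{j+1}\mid I_0,\dots,I_j)\le X_j+Y_j.
\]
We use the argument behind Lenglart's inequality \cite{Le}. Let $A_j\df X_0+\sum_{i<j}Y_i$, $A\df A_{j_*}$ and $X^*\df\max_jX_j$. Given $\alpha>0$, let $T$ be the first $j$ such that $X_j>\alpha$, or $A_{j+1}>\alpha$, or $j=j_*$. This is a stopping time, and $X_j-A_j$ is a supermartingale starting at zero. Hence
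\[
\mathbf E(X_T;\,X_0\le\alpha)\le\mathbf E(A_T;\,X_0\le\alpha)\le\mathbf E\min\{A,\alpha\}.
\]
If $A\le\alpha<X^*$, then $X_0\le\alpha<X_T$. So
\[
\mathbf P(X^*>\alpha)\le\mathbf P(A>\alpha)+\alpha^{-1}\mathbf E\min\{A,\alpha\}.
\]
Integrating against $s\alpha^{s-1}d\alpha$ and using $s<1$, we get
\begin{equation}
\mathbf E(X^*)^s\le C\,\mathbf EA^s\le C\Bigl(\mathbf EX_0^s+\sum_j\mathbf EY_j^s\Bigr)\le C(\|P\|^s+V).\tag{17}
\end{equation}

Let $I\in\mathcal H$. Since $\tau<a_I$, (11) provides $J\sim I$ for which one of the numbers $e_J$, $|b_J|$, $\kappa a_J$ is at least $ca_I$. Here $J\in\mathcal A$ and $I\subset5J$. In the third case $J\in\mathcal H$, provided $\kappa\le c$.

For any finite family of segments $|\bigcup5J|\le5\,|\bigcup J|$, and some pairwise disjoint subfamily has total length at least $\frac13|\bigcup J|$. The random sequence visits at most one member of a disjoint family. Applying these remarks to the segments $J$ just found, we obtain
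\[
|\{\mathcal M>\alpha\}|\le5\sum_{e_J>c\alpha|J|^{2n}}|J|+C\,\mathbf P(X^*>c\alpha)+5\,|\{\mathcal M>c\alpha/\kappa\}|.
\]
Integrate against $s\alpha^{s-1}d\alpha$. By (17) and \S\,3.3.3,
\[
S\le C(\mathcal E+V+\kappa^sS)\le C\mathcal E+C\kappa^sS.
\]
The constants here do not depend on $\kappa$, and $S$ is finite. Fixing $\kappa$ small enough completes the proof.
\end{proof}

\section{Main results}

\pt{1} The first three results hold for every open interval $\Omega\subseteq\mathbb R$ and every $P\in L_{2,\mathrm{loc}}(\Omega)$. Infinite values are allowed.

\st{1.1} {\itshape The least constant $\mu_\pm(\Omega)\ge0$ in the inequality
\[
\pm\langle\rho,y^2\rangle\le\mu_\pm(\Omega)\int_\Omega|y^{(n)}|^2dx,\qquad y\in\mathfrak D(\Omega),
\]
satisfies
\[
c\sup_{I\subset\Omega}\beta_\pm(I)\le\mu_\pm(\Omega)\le C\sup_{I\subset\Omega}\beta_\pm(I).
\]}

\begin{proof}
Replacing $\rho$ by $-\rho$ interchanges the signs, so we treat the upper one.

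We begin with the lower bound. By the Markov--Luk\'acs theorem, a polynomial $F$ from (7) equals $p_1^2+x(1-x)p_2^2$ with $\deg p_1\le n-1$ and $\deg p_2\le n-2$. The coefficients of $p_1$ and $p_2$ are bounded, because $F\le1$. Thus $\varphi F$ is a sum of two squares of functions of bounded norm in $\Wo_2^n[0,1]$. By \S\,3.2.1 the same is true of
\[
\varphi\,(p^2+\omega_\xi^2+pg)=\bigl(\sqrt\varphi\,(p+g/2)\bigr)^2+\bigl(\sqrt\varphi\,\omega_\xi\sqrt{1-h^2/4}\,\bigr)^2,
\]
where $g\in\mathfrak B_\xi$ and $h=g/\omega_\xi$. Now (3), (6) and (7) give $\beta_+(I)\le C\mu_+(I)\le C\mu_+(\Omega)$.

For the upper bound let $\beta\df\sup_I\beta_+(I)<\infty$ and $y\in\mathfrak D(\Omega)$. On a flat segment $I$ the function $y$ has finitely many zeros [\S\,3.2.2]. Hence $I\subseteq\supp y\subset\Omega$, and the same statement gives
\begin{equation}
\langle\rho,\varphi_Iy^2\rangle\le C\beta E(I).\tag{18}
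\end{equation}
Choose a level $j_0$ whose segments are longer than the diameter of $\supp y$. All of them are rough. Put $\gamma_I\df1$ on this level. On the following levels put
\[
\gamma_J\df\sum_{I\text{ rough}}\gamma_Ic_{IJ}.
\]
By (5) we have $0\le\gamma_J\le1$, and for each $j\ge j_0$
\begin{equation}
y^2=\sum_{\substack{I\text{ flat}\\ \text{of levels }j_0,\dots,j}}\gamma_I\varphi_Iy^2+\sum_{\substack{I\text{ rough}\\ \text{of level }j}}\gamma_I\varphi_Iy^2.\tag{19}
\end{equation}
A flat segment $I$ with $\gamma_I>0$ has a rough parent $I'$, and $E(I)\le2^{2n}E(I')$. Each segment has $m+1$ children. So by (18) and \S\,3.2.3 the value of $\rho$ on the first sum in (19) is at most $C\beta\|y^{(n)}\|^2$.

Let $I$ be rough, and let $u$ be the restriction of $y$ to $I$ carried over to $[0,1]$. Then $\|u\|_{W_2^n}\le C\|u^{(n)}\|$, and so $\|(\varphi u^2)^{(n)}\|\le C\|u^{(n)}\|^2$. In the original variable this reads
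\[
\|(\varphi_Iy^2)^{(n)}\|\le C|I|^{n-1/2}\int_I|y^{(n)}|^2dx.
\]
The $n$-th derivative of the second sum in (19) therefore has norm at most $C2^{-j(n-1/2)}\|y^{(n)}\|^2$. This sum is supported in $\supp y$, so the value of $\rho$ on it tends to zero as $j\to\infty$. Hence $\langle\rho,y^2\rangle\le C\beta\|y^{(n)}\|^2$.
\end{proof}

\st{1.2} {\itshape For all $\lambda>0$
\[
K_\pm(c\lambda)\le N_\pm(\lambda)\le nK_\pm(C\lambda).
\]}

\begin{proof}
We have just seen that $\beta_\pm(I)\le C\mu_\pm(I)$. So, for a suitable $c$, a segment with $c\lambda\beta_\pm(I)>1$ has $N_\pm(\lambda;I)\ge1$. The lower bound now follows from \S\,3.1.1. By \S\,4.1.1, applied to the interior of $I$, a segment $I$ with $\mu_\pm(I)=1/\lambda$ contains a segment $J$ with $C\lambda\beta_\pm(J)>1$. The upper bound now follows from \S\,3.1.2.
\end{proof}

Let $\Omega=(0,\infty)$. Equation (1) is called \emph{oscillatory} if for every $T>0$ it has a nontrivial solution in $\Wo_2^n(I)$ on some segment $I\subset(T,\infty)$.

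\st{1.3} {\itshape Put $\beta_\infty\df\lim_{T\to\infty}\sup_{I\subset(T,\infty)}\beta_+(I)$, and let $\lambda>0$. Equation~\textup{(1)} is oscillatory if $\lambda\beta_\infty>C$, and is not oscillatory if $\lambda\beta_\infty<c$. In particular, it is oscillatory for all $\lambda>0$ if and only if $\beta_\infty=\infty$, and for no $\lambda>0$ if and only if $\beta_\infty=0$.}

\begin{proof}
A nontrivial solution in $\Wo_2^n(I)$ gives $\lambda\mu_+(I)\ge1$. Conversely, if $\lambda\mu_+((T,\infty))>1$, then \S\,3.1.2 gives a segment $I\subset(T,\infty)$ with $\mu_+(I)=1/\lambda$. By compactness $\lambda$ is an eigenvalue on $I$. It remains to apply \S\,4.1.1 on $(T,\infty)$.
\end{proof}

\pt{2} The remaining three results concern problem (1), (2) with an arbitrary $P\in L_2[0,1]$. Recall that $s=1/(2n)$.

\st{2.1} {\itshape For all $\lambda>0$
\begin{equation}
N_+(\lambda)+N_-(\lambda)\le C\lambda^s\Bigl(\|P\|^s+\int_0^{C\lambda}\min\{N_+(t),N_-(t)\}\,t^{-s-1}dt\Bigr).\tag{20}
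\end{equation}}

This is the first inequality of \S\,3.1.3 combined with \S\,3.3.4 for $\tau=c/\lambda$.

\medskip
Let $D_\pm\df\inf\{p>0:\sum_{k\ge1}|\lambda_{\pm k}|^{-p}<\infty\}$ be the convergence exponents of the two branches.

\st{2.2} {\itshape For every $p>s$
\[
\sum_{k\ge1}\bigl(\lambda_k^{-p}+|\lambda_{-k}|^{-p}\bigr)\le C_p\Bigl(\|P\|^p+\sum_{k\ge1}\max\{\lambda_k,|\lambda_{-k}|\}^{-p}\Bigr),
\]
and the relations $N_+(\lambda)\asymp\lambda^p$ and $N_-(\lambda)\asymp\lambda^p$, $\lambda\to\infty$, are equivalent. Moreover,
\begin{equation}
\text{either}\quad\max\{D_+,D_-\}\le\frac1{2n},\qquad\text{or}\quad\frac1{2n}<D_+=D_-\le\frac1n.\tag{21}
\end{equation}}

\begin{proof}
Assume $P\ne0$. The function $N_0$ counts the numbers $\max\{\lambda_k,|\lambda_{-k}|\}$. By (8), $N_\pm(\lambda)=0$ for $\lambda\le c/\|P\|$. Multiply (20) by $p\lambda^{-p-1}$, integrate over $\lambda>c/\|P\|$ and change the order of integration. This gives the first claim. Since $D_\pm\le1/n$ [\S\,3.1.3], it also gives (21).

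Let $N_+(\lambda)\asymp\lambda^p$. Then (20) shows at once that $N_-(\lambda)=O(\lambda^p)$. Split the integral in (20) at $\varepsilon\lambda$. Use $N_0\le N_+$ on the first part and $N_0\le N_-(C\lambda)$ on the second. For large $\lambda$ we get
\[
\lambda^p\le C_{\rho,p}\bigl(\lambda^s+\varepsilon^{p-s}\lambda^p+\varepsilon^{-s}N_-(C\lambda)\bigr).
\]
A small $\varepsilon$ yields the lower bound for $N_-$. The converse implication is symmetric.
\end{proof}

\st{2.3} {\itshape Suppose that
\begin{equation}
\sum_{k\ge1}\max\{\lambda_k,|\lambda_{-k}|\}^{-s}<\infty,\tag{22}
\end{equation}
or, more generally, that $\int_0^1M_0^s\,dx<\infty$. Then $\rho$ has a pointwise value $\rho_0$, the function $|\rho_0|^s$ is integrable, and for both signs
\[
\lim_{\lambda\to\infty}\lambda^{-s}N_\pm(\lambda)=\frac1\pi\int_0^1(\rho_0)_\pm^s\,dx.
\]}

\begin{proof}
Condition (22) means that $\int_0^\infty N_0(t)t^{-s-1}dt<\infty$. By \S\,3.3.4 and monotone convergence it implies $M_0^s\in L_1[0,1]$. So in either case $\rho_0$ exists [\S\,2.4.1], and $|\rho_0|\le CM_0$.

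Fix $r>0$. Cut $[0,1]$ into $k\df\lceil\lambda^s/r\rceil$ equal segments. Let $I(x)$ be the one containing $x$, and put $f_\lambda(x)\df N_\pm(\lambda;I(x))$. By \S\,3.1.1,
\begin{equation}
\Bigl|N_\pm(\lambda)-k\int_0^1f_\lambda\,dx\Bigr|\le nk.\tag{23}
\end{equation}
For almost every $x$ the functionals $\lambda\rho^{I(x)}$ converge in norm to the constant $r^{2n}\rho_0(x)$ as $\lambda\to\infty$. The corresponding operators in $\Wo_2^n[0,1]$ then converge in norm as well.

For the weight $1$ on $[0,1]$ the number of eigenvalues below $t$ differs from $t^s/\pi$ by at most $C$. This follows by comparison with the periodic problem, whose form domain contains $\Wo_2^n[0,1]$ with codimension $n$. Hence for almost every $x$
\[
\limsup_{\lambda\to\infty}\Bigl|f_\lambda(x)-\frac r\pi(\rho_0(x))_\pm^s\Bigr|\le C.
\]
By \S\,3.1.3, $f_\lambda(x)$ is at most $Cr$ times the mean of $M_0^s$ over $I(x)$. These means converge to $M_0^s$ in $L_1$, so the functions $f_\lambda$ are uniformly integrable. The last inequality may therefore be integrated. With (23) it gives
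\[
\limsup_{\lambda\to\infty}\Bigl|\lambda^{-s}N_\pm(\lambda)-\frac1\pi\int_0^1(\rho_0)_\pm^s\,dx\Bigr|\le\frac Cr.
\]
Since $r$ is arbitrary, the proof is complete.
\end{proof}

\section{Examples and discussion}

\pt{1} The factor $n$ in \S\,4.1.2 cannot be lowered. Let $\rho$ consist of unit masses at the points $1/2+i\eta$, $1\le i\le n$, with $\eta$ small. Polynomials of degree less than $n$, multiplied by a fixed cut-off function, show that $N_+(C\eta^{2-2n})=n$.

Suppose two non-overlapping segments both have $\beta_+>0$. Then each contains a mass in its interior, and so each has an endpoint within $n\eta$ of all the masses. Such a segment has $\mu_+\le C\eta^{2n-1}$. Thus $K_+(\lambda)\le1$ for all $\lambda\le c\eta^{1-2n}$.

\pt{2} Inequality (20) is attained, up to constants, for a wide range of behaviour of the smaller branch. Let $l_1\ge l_2\ge\dots>0$ and $\sum l_k=1$. Place segments $I_k$ of lengths $l_k$ side by side, starting from $0$. On $I_k=[x_k,x_k+l_k]$ put
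\[
P(x_k+l_kt)\df\frac{(t-1/2)_+^{n-1}}{(n-1)!}-\frac{t^n}{n!}.
\]
Then $P$ is bounded, and $l_k^{-n}\rho^{I_k}$ is the unit mass at $1/2$ minus Lebesgue measure. Put $L(\lambda)\df\#\{k:\lambda l_k^n>1\}$.

Each $I_k$ carries one positive eigenvalue, of order $l_k^{-n}$. Also $N_-(\lambda;I_k)\ge c\lambda^sl_k^{1/2}$ for $k\le L(c\lambda)$. Apply \S\,3.1.1, and use the second inequality of \S\,3.1.3 on the union of the $I_k$ with $k>L(\lambda)$. This gives
\[
L(c\lambda)\le N_+(\lambda)\le C\sum_k\min\{1,\lambda^{1/n}l_k\},\qquad
N_-(\lambda)\ge c\lambda^s\sum_{k\le L(c\lambda)}l_k^{1/2}.
\]
Suppose that $k^\gamma l_k$ is nonincreasing for some $\gamma>1$. Then $N_+\le C_\gamma(L+1)$. So for large $\lambda$ the right side of (20) is at most $C_\rho N_-(C\lambda)$.

For $l_k$ proportional to $k^{-2}$ we get
\[
N_+(\lambda)\asymp\lambda^s,\qquad N_-(\lambda)\asymp\lambda^s\ln\lambda.
\]
Hence the equivalence in \S\,4.2.2 fails for $p=s$. For $l_k$ proportional to $(k\ln(k+1))^{-2}$ we get $\lambda^{-s}N_+(\lambda)\to0$ and $\lambda^{-s}N_-(\lambda)\to\infty$. Hence (22) cannot be weakened to $N_0(\lambda)=o(\lambda^s)$.

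\pt{3} Every pair of nonnegative exponents allowed by (21) occurs. For $s<D<1/n$ take $l_k$ proportional to $k^{-1/(nD)}$ in the preceding example. For $D=1/n$ take $l_k$ proportional to $k^{-1}\ln^{-2}(k+1)$. In both cases $D_+=D_-=D$.

For $0<D<s$ take $l_k$ proportional to $k^{-s/D}$, and let $\rho$ be the measure with mass $l_k$ at the midpoint of $I_k$. A nonnegative measure satisfies $\mu_+(I)\le C|I|^{2n-1}\rho(I)$. So \S\,3.1.2 and H\"older's inequality give $N_+(\lambda;G)\le C\lambda^s|G|^{1-s}\rho(G)^s$. Arguing as above, we find
\[
\#\{k:c\lambda^sl_k>1\}\le N_+(\lambda)\le C\sum_k\min\{1,\lambda^sl_k\},
\]
that is, $N_+(\lambda)\asymp\lambda^D$. A single mass has exponent $0$, and Lebesgue measure has exponent $s$. Placing two such measures with opposite signs on the two halves of $[0,1]$ gives any pair in $[0,s]^2$.

\pt{4} For nonnegative weights, criteria of the type \S\,4.1.1 and \S\,4.1.3 are classical. They are due to Hille \cite{Hi}, Nehari \cite{Ne}, and Kac and Krein \cite{KK}; for higher orders see \cite{Gl}. For distributions and $n=1$, Maz'ya and Verbitsky \cite{MV} characterized the two-sided bound, that is, the finiteness of $\max\{\mu_+,\mu_-\}$. The one-sided bound for $n=1$ is equivalent to the solvability of a Riccati inequality; see \cite{JMV}, where an example separates it from the two-sided theory. Definition (7) involves no unknown function.

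Sums of powers of the eigenvalues over the whole spectrum are estimated for $n=1$ in \cite{AJPR}, \cite{EK}, and for $2\times2$ canonical systems in \cite{LRW}. If $\rho$ is a finite measure, then $M_0$ is dominated by the Hardy--Littlewood maximal function of $|\rho|$, so $M_0^s$ is integrable. Thus \S\,4.2.3 contains the classical Weyl formula for measures \cite{Kr}, \cite{BS2}. In form, \S\,4.2.2 and \S\,4.2.3 resemble the theorems of Matsaev and Krein on the two Hermitian components of a Volterra operator \cite{GK}.

Several of our devices have well-known sources. Counting eigenvalues by adapted partitions goes back to Birman and Solomyak \cite{BS1}. Cutting a nonnegative function at the scale where its Taylor polynomial becomes nondegenerate is an idea of Fefferman and Phong \cite{FP}; see also \cite{Bo}. The nodes in \S\,3.2.2 are weighted Fekete points. The principle that one-sided information controls a maximal function in $L_p$ for $p<1$ appears in Burkholder's work \cite{Bu}.

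The estimate \S\,4.1.2 has a limitation. Because of the factor $n$, it determines $\lambda_{\pm k}$ up to a bounded factor only when the ratios $\lambda_{\pm2k}/\lambda_{\pm k}$ are bounded. For exponentially growing eigenvalues, such as those in \cite{VS2}, it gives the order of $\ln|\lambda_{\pm k}|$ and does not replace the exact asymptotics found there. We do not know an equally explicit formula that gives each single eigenvalue, for every weight, up to a factor depending only on $n$.

\end{document}
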